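\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{TheoOne}{Theorem 1}
\newtheorem*{TheoTwo}{Theorem 2}
\newtheorem*{TheoThree}{Theorem 3}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rmq}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ddim}{\operatorname{\mathbf{dim}}}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\by}{\mathbf y}

\title[The Chebyshev formula for cluster characters]{A direct proof of the
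Chebyshev formula for cluster characters with coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dupont showed that the cluster character with coefficients of an indecomposable
regular module over an acyclic quiver is a quantized Chebyshev polynomial in the
characters of its quasi-composition factors. We give a short direct proof. The
three-term recurrence of these polynomials is read off from a single map between
quiver Grassmannians whose fibres are affine spaces. The argument is the same for
tubes, for wild components and for equioriented quivers of type $\A$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Continuants are the determinants of tridiagonal matrices. They obey a three-term
recurrence, and they include the Chebyshev polynomials of the second kind. Caldero
and Zelevinsky \cite{CZ} met the latter in the cluster algebra \cite{FZ} of the
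Kronecker quiver, as values of the Caldero--Chapoton character \cite{CC}. Dupont
found that continuants govern the characters of all indecomposable regular
modules, first without coefficients \cite{Dup12} and then, in \cite{Dup10}, for
the characters with principal coefficients of Fu and Keller \cite{FK}. The purpose
of this note is to simplify the proof of the second result.

Let $q_i,t_i$ ($i\in\Z$) be indeterminates. Following \cite{Dup10}, define
rational functions $t_{i,n}$ by $t_{i,0}=1$, $t_{i,1}=t_i$ and
\begin{equation}\label{eq:mesh}
t_{i,n}\,t_{i+1,n}=t_{i,n+1}\,t_{i+1,n-1}+q_{i+1}\cdots q_{i+n}\qquad(n\geq1).
\end{equation}
Put $D_{i,0}=1$ and, for $n\geq1$,
\[
D_{i,n}=\det\begin{bmatrix}
t_{i+n-1}&1&&(0)\\
q_{i+n-1}&\ddots&\ddots&\\
&\ddots&\ddots&1\\
(0)&&q_{i+1}&t_i
\end{bmatrix}.
\]
The three theorems below are those of \cite{Dup10}, with the same numbers.

\begin{TheoOne}
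The functions $t_{i,n}$ are well defined, and $t_{i,n}=D_{i,n}$ for all $i\in\Z$
and $n\geq1$.
\end{TheoOne}

Thus $t_{i,n}=P_n(q_i,\dots,q_{i+n-1},t_i,\dots,t_{i+n-1})$ for a polynomial $P_n$,
the \emph{quantized Chebyshev polynomial of infinite rank}. For $p\geq1$, reading
the indices in $t_{0,n}$ modulo $p$ gives the polynomial
$P_{n,p}(q_0,\dots,q_{p-1},t_0,\dots,t_{p-1})$ \emph{of rank $p$}.

Let $Q$ be a finite acyclic quiver, and write $X_V$ for the character with
coefficients $\by$ of a $\C Q$-module $V$ (Definition \ref{def:X}). If $Q$ is
representation-infinite, a regular component of its Auslander--Reiten quiver has
the shape $\Z\A_\infty/(p)$ with $p\geq0$ \cite[Section VIII.4]{ARS},
\cite{Ringel}. Number its quasi-simple modules $R_i$, $i\in\Z/p\Z$, so that
$\tau R_i\simeq R_{i-1}$. Let $R_i^{(n)}$ be the module with quasi-socle $R_i$ and
quasi-length $n$, and let $R_i^{(0)}=0$. The main theorem is the following.

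\begin{TheoTwo}
In every regular component, for all $i\in\Z/p\Z$ and $n\geq1$,
\begin{align*}
X_{R_i^{(n)}}
&=\det\begin{bmatrix}
X_{R_{i+n-1}}&1&&(0)\\
\by^{\ddim R_{i+n-1}}&\ddots&\ddots&\\
&\ddots&\ddots&1\\
(0)&&\by^{\ddim R_{i+1}}&X_{R_i}
\end{bmatrix}\\
&=P_n(\by^{\ddim R_i},\dots,\by^{\ddim R_{i+n-1}},X_{R_i},\dots,X_{R_{i+n-1}}).
\end{align*}
When $p>0$, this is also
$P_{n,p}(\by^{\ddim R_i},\dots,\by^{\ddim R_{i+p-1}},X_{R_i},\dots,X_{R_{i+p-1}})$.
\end{TheoTwo}

There is a companion statement in type $\A$, which Yang and Zelevinsky also
obtained by means of generalized minors \cite{YZ}.

\begin{TheoThree}
Let $Q$ be the quiver $0\leftarrow1\leftarrow\cdots\leftarrow r-1$. For
$0\leq i<r$ and $1\leq n\leq r-i$, let $S_i^{(n)}$ be the uniserial module of
length $n$ whose socle is the simple module $S_i$. Then
\[
X_{S_i^{(n)}}=P_n(y_i,\dots,y_{i+n-1},X_{S_i},\dots,X_{S_{i+n-1}}).
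\]
\end{TheoThree}

The proof of Theorem 2 in \cite{Dup10} first shows that characters satisfy the
quadratic relation \eqref{eq:mesh}, by the Caldero--Chapoton formula for almost
split sequences. It then solves \eqref{eq:mesh} through a detour in type $\A$,
which uses framed quivers, the multiplication theorem of Caldero and Keller
\cite{CK}, and an algebraic independence result. The detour can be replaced by an
elementary induction, as in the coefficient-free case \cite[Lemma 3.2]{Dup12}, or by
the Desnanot--Jacobi identity, as is usual for friezes (see \cite{PS}). This gives
the shortest earlier argument that we know. It has four steps: the formula for
direct sums, the formula for almost split sequences, the solution of
\eqref{eq:mesh}, and an induction in which a character, known to be non-zero, is
cancelled at each stage.

We replace these four steps by one. Write $L\subset M\subset E$ for
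$R_i^{(n-1)}\subset R_i^{(n)}\subset R_i^{(n+1)}$, and let $\pi:E\to N=E/M$ be the
projection. We show that every fibre of the map
\[
\Gr(E)\ \sqcup\ \bigl(\Hom(E,M)\times\Gr(L)\bigr)\longrightarrow\Gr(M)\times\Gr(N)
\]
given by $U\mapsto(U\cap M,\pi(U))$ and $(u,B)\mapsto((1+u)^{-1}B,N)$ is an affine
space. Taking Euler characteristics gives
\[
X_E+\by^{\ddim N}X_L=X_MX_N,
\]
which is the expansion of the determinant along its first row. The only auxiliary
result needed for the fibres is a short lifting lemma. No multiplication formula is
quoted, no character of a decomposable module occurs, and nothing is cancelled.
Relation \eqref{eq:mesh} plays no part in the determinantal formula. We solve it
only to identify the determinant with $P_n$, using a classical continuant identity
\cite[Chapter XIII]{Muir}.

Several of the ideas come from earlier work. The map $U\mapsto(U\cap M,\pi(U))$ and
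the description of its fibres are due to Caldero and Chapoton
\cite[Lemmas 3.8 and 3.11]{CC}; see also \cite{DG}. Covering the pairs that it
misses by a second variety is the strategy of \cite{CK,Palu}. When $\Ext^1(N,M)$ is
a line, as it is in tubes and in type $\A$, these pairs were determined by Cerulli
Irelli, Esposito, Franzen and Reineke \cite{CEFR}, whose multiplication formula then
gives the recurrence. In a wild component $\Ext^1(N,M)$ can be larger. The general
formula of Keller, Plamondon and Qin \cite{KPQ} covers that case, but expresses
$X_MX_N-X_E$ through a family of triangles in the cluster category. The lifting
lemma is a standard argument in the theory of regular components begun by Ringel
\cite{Ringel}. What appears to be new is the parametrization of the missing pairs
by the automorphisms $1+u$, which treats all components alike.

Section \ref{sec:char} proves the recurrence for characters, Section
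\ref{sec:poly} proves Theorem 1, and Section \ref{sec:reg} deduces Theorems 2
and 3.

\section{Cluster characters}\label{sec:char}

\subsection{Definitions and basic properties}

Modules are finite dimensional $\C Q$-modules. We write $\alpha_j$ for the dimension
vector of the simple module at $j\in Q_0$, and
$\langle-,-\rangle=\dim\Hom-\dim\Ext^1$ for the Euler form, which is bilinear in
dimension vectors. The submodules of $V$ of dimension vector $\be$ form a
projective variety $\Gr_\be(V)$, and $\Gr(V)$ is the disjoint union of these
varieties.

\begin{defi}\label{def:X}
The \emph{cluster character with coefficients} of a module $V$ is
\[
X_V=\sum_{\be}\chi(\Gr_\be(V))\,w(\be,\ddim V),\qquad
w(\be,\bd)=\by^{\be}\prod_{j\in Q_0}
x_j^{-\langle\be,\alpha_j\rangle-\langle\alpha_j,\bd-\be\rangle}.
\]
\end{defi}

In particular $X_0=1$. By bilinearity,
$w(\be+\be',\bd+\bd')=w(\be,\bd)\,w(\be',\bd')$. If $N$ is indecomposable and not
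projective, the Auslander--Reiten formulas give
$\langle N,-\rangle=-\langle-,\tau N\rangle$, so that
\begin{equation}\label{eq:w}
w(\ddim N,\ddim N+\ddim\tau N)=\by^{\ddim N}.
\end{equation}

We use the usual properties of the Euler characteristic $\chi$ of complex varieties
(see \cite[Section 7.4]{GLS}). It is additive on finite partitions into locally
closed subsets and multiplicative on products. Moreover $\chi(Y)=\chi(Y')$ if there
is a morphism $Y\to Y'$ all of whose fibres are affine spaces. Here an affine space
is by definition non-empty.

Recall finally that if $g:W\to V$ is the right-hand map of an almost split
sequence, then a morphism to $V$ factors through $g$ if and only if it has no
section.

\subsection{The three-term relation}

The next definition records the familiar structure of $R_i^{(n)}$ and $S_i^{(n)}$;
see Section \ref{sec:reg}.

\begin{defi}
A chain of modules $0=M_0\subsetneq M_1\subsetneq\dots\subsetneq M_m$ is an
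\emph{almost split filtration} if all the quotients $M_b/M_a$ with $a<b$ are
indecomposable and, for $0<a<b\leq m$, the exact sequence
\begin{equation}\label{eq:AR}
0\to M_{b-1}/M_{a-1}\to M_b/M_{a-1}\oplus M_{b-1}/M_a\to M_b/M_a\to0
\end{equation}
formed by the inclusions and projections (with one sign) is almost split.
\end{defi}

Fix such a filtration.

\begin{lem}\label{lem:lift}
Let $1\leq b\leq m$, and let $Z$ be a module with no direct summand isomorphic to
any $M_b/M_a$ with $0<a<b$. Then every morphism $f:Z\to M_b/M_{b-1}$ lifts to $M_b$.
\end{lem}

\begin{proof}
Take the least $a\leq b-1$ such that $f$ lifts to $M_b/M_a$, and suppose that $a>0$.
The lift has no section, so it factors through the middle term of \eqref{eq:AR}.
The summand $M_{b-1}/M_a$ maps to zero in $M_b/M_{b-1}$. Hence $f$ lifts to
$M_b/M_{a-1}$, a contradiction.
\end{proof}

Now let $1\leq n<m$, and put
\[
L=M_{n-1},\qquad M=M_n,\qquad E=M_{n+1},\qquad N=E/M.
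\]
By \eqref{eq:AR} with $(a,b)=(n,n+1)$, the sequence $0\to M/L\to E/L\to N\to0$ is
almost split. Let $\pi:E\to N$ and $\rho:E\to E/L$ be the projections. Any
$u\in\Hom(E,M)$ is a non-surjective endomorphism of the indecomposable module $E$,
and is therefore nilpotent. So $1+u$ is an automorphism of $E$ preserving $M$, and we
can define
\[
\Phi:\Gr(E)\ \sqcup\ \bigl(\Hom(E,M)\times\Gr(L)\bigr)\longrightarrow
\Gr(M)\times\Gr(N)
\]
by $\Phi(U)=(U\cap M,\pi(U))$ and $\Phi(u,B)=((1+u)^{-1}B,N)$.

\begin{prop}\label{prop:fibres}
Every fibre of $\Phi$ is an affine space.
\end{prop}

\begin{proof}
Fix submodules $A\subset M$ and $C\subset N$. We have $\Phi(U)=(A,C)$ exactly when
$U/A$ is a complement to $M/A$ in $\pi^{-1}(C)/A$, where
$A\subset U\subset\pi^{-1}(C)$. The fibre over $(A,C)$ is thus the disjoint union of
\begin{enumerate}
\item[(a)] the set of sections of the morphism $\pi^{-1}(C)/A\to C$;
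\item[(b)] if $C=N$, the set of $u\in\Hom(E,M)$ such that $(1+u)A\subset L$.
\end{enumerate}
Each is the solution set of an inhomogeneous linear system, so each is empty or an
affine space. We must show that exactly one of them is non-empty.

Suppose that $C\neq N$. Then $C$ has smaller dimension than every $E/M_a$ with
$a\leq n$. By Lemma \ref{lem:lift} with $b=n+1$, the inclusion $C\to N$ lifts to $E$.
Reducing the lift modulo $A$ gives an element of (a).

Suppose that $C=N$. The morphism $E/A\to N$ has no section if and only if it factors
through $E/L\to N$, that is, if and only if some lift $h:E\to E/L$ of $\pi$
vanishes on $A$. The lifts of $\pi$ are the maps $\rho+f$ with $f\in\Hom(E,M/L)$.
Since $E$ is indecomposable and has larger dimension than $M$, Lemma \ref{lem:lift}
with $b=n$ shows that these $f$ are the maps $\rho u$ with $u\in\Hom(E,M)$. So the
lifts of $\pi$ are the maps $\rho(1+u)$, and such a map vanishes on $A$ exactly when
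$(1+u)A\subset L$. Therefore (a) is empty if and only if (b) is not.
\end{proof}

\begin{corol}\label{cor:rec}
We have $X_MX_N=X_E+\by^{\ddim N}X_L$.
\end{corol}

\begin{proof}
The preimage of $\Gr_\ba(M)\times\Gr_\bc(N)$ under $\Phi$ consists of the locally
closed subset of $\Gr_{\ba+\bc}(E)$ where $\ddim(U\cap M)=\ba$, together with
$\Hom(E,M)\times\Gr_\ba(L)$ if $\bc=\ddim N$. On this preimage $\Phi$ is a morphism.
Proposition \ref{prop:fibres} therefore gives, for every $\be$,
\[
\sum_{\ba+\bc=\be}\chi(\Gr_\ba(M))\,\chi(\Gr_\bc(N))
=\chi(\Gr_\be(E))+\chi(\Gr_{\be-\ddim N}(L)).
\]
Multiply by $w(\be,\ddim E)$ and sum over $\be$. As $w$ is multiplicative, the left
side becomes $X_MX_N$. As $M/L\simeq\tau N$, equation \eqref{eq:w} gives
\[
w(\be,\ddim E)=\by^{\ddim N}\,w(\be-\ddim N,\ddim L),
\]
so the right side becomes $X_E+\by^{\ddim N}X_L$.
\end{proof}

\begin{rmq}
In type $\A$ the module $E$ is uniserial, and in a tube it is uniserial among regular
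modules. In these cases every $1+u$ preserves $L$, so the pairs missed by $\Gr(E)$
are just the $(A,N)$ with $A\subset L$. The factor $\Hom(E,M)$ is there for the wild
components, where this reasoning is not available.
\end{rmq}

\section{Quantized Chebyshev polynomials}\label{sec:poly}

Expansion along the first row gives
\begin{equation}\label{eq:Laplace}
D_{i,n+1}=t_{i+n}D_{i,n}-q_{i+n}D_{i,n-1}\qquad(n\geq1).
\end{equation}

\begin{proof}[Proof of Theorem 1]
Let $\Delta_n=D_{i,n}D_{i+1,n}-D_{i,n+1}D_{i+1,n-1}$. Then $\Delta_1=q_{i+1}$. For
$n\geq2$, applying \eqref{eq:Laplace} to $D_{i+1,n}$ and $D_{i,n+1}$ gives
\[
\Delta_n=q_{i+n}\bigl(D_{i,n-1}D_{i+1,n-1}-D_{i,n}D_{i+1,n-2}\bigr)
=q_{i+n}\Delta_{n-1}.
\]
So the $D_{i,n}$ satisfy \eqref{eq:mesh}. They are non-zero, as one sees by setting
all $q_j=0$. By induction on $n$, they are the unique solution of \eqref{eq:mesh}
with the given initial values.
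\end{proof}

\section{Characters for regular modules and in Dynkin type $\A$}\label{sec:reg}

It remains to name the filtrations. In a regular component there are irreducible
monomorphisms $R_j^{(l)}\to R_j^{(l+1)}$ and almost split sequences
\begin{equation}\label{eq:ARreg}
0\to R_j^{(l)}\to R_j^{(l+1)}\oplus R_{j+1}^{(l-1)}\to R_{j+1}^{(l)}\to0
\qquad(l\geq1);
\end{equation}
see \cite[Section VIII.4]{ARS} and \cite{Ringel}. It is well known that any chain of
irreducible monomorphisms
\[
M_1=R_i^{(1)}\subset\dots\subset M_m=R_i^{(m)}
\]
is an almost split filtration, with $M_b/M_a\simeq R_{i+a}^{(b-a)}$.

We recall the reason, by induction on $a+b$. The first two terms of \eqref{eq:AR} are
those of \eqref{eq:ARreg} for $j=i+a-1$ and $l=b-a$. The components of the first map
of \eqref{eq:AR} with non-zero target are irreducible. Indeed, each belongs to the
chain or occurs in the sequence for $(a-1,b)$ or for $(a,b-1)$. When the middle term
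of an almost split sequence has no repeated summand, any map into it from the first
term with irreducible components is minimal left almost split
\cite[Section IV.4]{ASS}. So \eqref{eq:AR} is almost split, and it ends in
$R_{j+1}^{(l)}$.

\begin{proof}[Proof of Theorem 2]
Corollary \ref{cor:rec}, applied to this filtration with $m=n+1$, reads
\[
X_{R_i^{(n+1)}}=X_{R_{i+n}}X_{R_i^{(n)}}-\by^{\ddim R_{i+n}}X_{R_i^{(n-1)}}
\qquad(n\geq1).
\]
This is \eqref{eq:Laplace} with $t_j=X_{R_j}$ and $q_j=\by^{\ddim R_j}$, and the
initial values $1$ and $X_{R_i}$ agree. Hence $X_{R_i^{(n)}}$ is the stated
determinant, which is the stated value of $P_n$ by Theorem 1. If $p>0$, the values
substituted for $t_j$ and $q_j$ depend only on $j$ modulo $p$, which gives the
formula with $P_{n,p}$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
The sequences \eqref{eq:AR} attached to the composition series of $S_i^{(r-i)}$ are
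almost split, by the description of the almost split sequences of a Nakayama algebra
\cite[Theorem V.4.1]{ASS}. This series is thus an almost split filtration, with
$M_n=S_i^{(n)}$ and $M_{n+1}/M_n\simeq S_{i+n}$. Corollary \ref{cor:rec} gives
\eqref{eq:Laplace} with $t_j=X_{S_j}$ and $q_j=y_j$ for $1\leq n<r-i$, and we conclude
as before.
\end{proof}

\end{document}
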